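\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Stochastic Hamilton-Jacobi equations on non-convex domains]{Stochastic Hamilton-Jacobi equations with Neumann conditions on non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $du=F(x,Du,D^2u)\,dt+H(x,Du)\circ d\xi$, with a Neumann, oblique or contact angle condition, is well posed in every smooth bounded domain when $\xi$ is a Brownian motion and $H$ is a smooth symbol of order one. No convexity is required of the domain or of $H$. The result is pathwise, and it fails for a signal which is $\alpha$-H\"older for all $\alpha<1/2$.
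\end{abstract}

\maketitle

\section{introduction}

For a deterministic Hamilton-Jacobi equation with Neumann boundary condition,
\begin{equation}\label{eq:det}
\partial_t u=H(Du)\ \mbox{ on }(0,T)\times\Omega,\qquad \nu\cdot Du=0\ \mbox{ on }(0,T)\times\partial\Omega,
\end{equation}
well-posedness does not depend on the shape of the smooth domain $\Omega\subset\R^N$ \cite{Li85,Ba99}. (Here $H$ is Lipschitz and $\nu$ is the outer unit normal.) This can be traced to the finite speed of propagation. The solution of \eqref{eq:det} is the value of a game whose trajectories are reflected at $\partial\Omega$. Where $\Omega$ is not convex, reflection drives nearby trajectories apart, but at most by a factor $e^{C\ell}$, where $\ell$ is the total push exerted by the boundary. Since trajectories have bounded speed, $\ell\le CT$.

This paper deals with the rough counterpart of \eqref{eq:det},
\begin{equation}\label{eq:pde}
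\left\{\begin{array}{ll}
du=F(x,Du,D^2u)\,dt+\sum_{i=1}^m H_i(x,Du)\,d\xi^i&\mbox{ on }(0,T)\times\Omega,\\[1mm]
B(x,Du)=0&\mbox{ on }(0,T)\times\partial\Omega,
\end{array}\right.
\end{equation}
where $F$ is degenerate elliptic (possibly zero) and $\xi$ is typically a Brownian path. In the whole space, the theory of such equations is due to Lions and Souganidis \cite{LS98a,LS98b,So19}. The above bound on $\ell$ now becomes the total variation of $\xi$, which is infinite, and one cannot count on the oscillations of $\xi$ to cancel. Indeed, Gassiat \cite{Ga17} showed that for $H(p)=|p_1|-|p_2|$ a player can exploit all of them, so that the speed of propagation is infinite. (They do cancel for a single convex Hamiltonian \cite{GGLS20}.)

Gassiat and Seeger \cite{GS24} proved that the Neumann problem is well posed, for all continuous $\xi$, when $\Omega$ is convex and $H$ does not depend on $x$. In that case reflection never increases the distance between trajectories. Outside of this setting there is a real obstruction: for $H$ linear in $p$ the characteristics solve a reflected rough differential equation, and such equations can have several solutions \cite{Ga21}. To our knowledge, it has remained open whether \eqref{eq:pde} is well posed on a non-convex domain for nonlinear $H$, even with Brownian noise and no dependence on $x$.

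We show that it is. We prove a comparison principle, existence, and convergence of smooth approximations, on any smooth bounded domain. There may be several Hamiltonians, non-convex and depending on $x$, and the boundary condition may be oblique or nonlinear. The only condition on the rough path $\xi$ is that a kind of quadratic variation be small on short intervals. Brownian paths satisfy it almost surely, and the example of \cite{Ga21} shows that ``small'' cannot be replaced by ``finite''.

For instance, we obtain the level set flow of hypersurfaces which move in an arbitrary smooth container, with normal velocity given by the mean curvature plus a noise $\sum_i a_i(x)\circ dW^i$, and which meet the wall at a prescribed angle.

Our Hamiltonians are smooth (at least for $p\neq0$) and grow at most linearly, so our results do not contain those of \cite{GS24}. We do not know what happens on non-convex domains for superlinear Hamiltonians, or for the non-smooth one of \cite{Ga17}.

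\section{main results and proofs}

We fix $T>0$, $\alpha\in(\frac13,\frac12)$ and a bounded open set $\Omega\subset\R^N$ with $C^\infty$ boundary. Let $\jp p=(1+|p|^2)^{1/2}$. For a smooth function $a$ on $\R^N\times\R^N$ set
$$|a|_{\ell,k}=\max_{i+j\le k}\ \sup_{x,p}\ \jp p^{\,j-\ell}\,|D_x^iD_p^ja(x,p)|,$$
and write $a\in S^\ell$ if this is finite for all $k$. We assume the following.

\begin{itemize}
\item[(A1)] $H_1,\dots,H_m\in S^1$.
\item[(A2)] $B(x,p)=\nu(x)\cdot D_pG(x,p)$, where $G\in S^2$ and $D^2_pG\ge cI$ for some $c>0$.
\item[(A3)] $F$ is continuous and nondecreasing in its matrix argument. For each $C$ there is a modulus $\omega_C$ such that $F(x,p,X)-F(y,q,Y)\le\omega_C(\eps R^2)$ whenever $\eps\in(0,1)$, $R=\jp q$,
\begin{gather}
R/C\le\jp p\le CR,\qquad |x-y|\le C\eps R,\qquad |p-q|\le C\eps R^2,\label{eq:close}\\
Xa\cdot a-Yb\cdot b\le C\eps^{-1}|a-b|^2+C\eps R^2|b|^2\quad\mbox{for all }a,b\in\R^N.\notag
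\end{gather}
\end{itemize}

The Neumann condition corresponds to $G=|p|^2$. The oblique condition $\gamma(x)\cdot Du=g(x)$, normalized by $\gamma\cdot\nu=1$, corresponds to $G=|p-(\gamma\cdot p)\nu|^2+(\gamma\cdot p-g)^2$ near $\partial\Omega$. The capillary condition $\nu\cdot Du=\theta(x)\jp{Du}$, $|\theta|<1$, corresponds to $G=(\jp p-\theta\nu\cdot p)^2$.

Condition (A3) is a variant of the structure condition in \cite{Ba99}. It holds for $F=\operatorname{tr}(\Sigma\Sigma^T(x,p)X)+f(x,p)$ if $|\Sigma|_{0,1}+|f|_{1,1}<\infty$, and for infima and suprema of such operators under a uniform bound. This includes the mean curvature operator for graphs.

By a \emph{rough path} we mean a geometric $\alpha$-H\"older rough path on $[0,T]$, and convergence of paths always refers to the corresponding metric \cite{FV10}. We write $\xi_{s,t}$ for the increments and $\mathbb X_{s,t}$ for the iterated integrals. For an interval $J$, let
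$$[\xi]_J=|J|^{1/2}+\sup_{s\le t\in J}\big(|\xi_{s,t}|+|\mathbb X_{s,t}|^{1/2}\big).$$
Let $\cN_I(r)$ be the least number of intervals $J$ with $[\xi]_J\le r$ into which an interval $I$ can be cut. Our condition on $\xi$ is
\begin{equation}\label{eq:Q}
\lim_{h\to0}\ \sup_{|I|\le h}Q(I)=0,\qquad\mbox{where }\ Q(I)=\limsup_{r\to0}r^2\cN_I(r).
\end{equation}
It holds if $[\xi]_J\le C|J|^{1/2}$, in particular for smooth paths.

We use the notion of solution of \cite{LS98a,Se18,GS24}. With summation over $i$ understood, the characteristics of $d\varphi=H_i(x,D\varphi)\,d\xi^i$ are
\begin{equation}\label{eq:char}
dx=-D_pH_i\,d\xi^i,\qquad dp=D_xH_i\,d\xi^i,\qquad dz=(H_i-p\cdot D_pH_i)\,d\xi^i.
\end{equation}
Their flow preserves the form $dz-p\cdot dx$. So if $\varphi_0$ is $C^2$ near $x_0$, the flow started at time $t_0$ carries the graph of $(D\varphi_0,\varphi_0)$ to that of $(D\varphi(t,\cdot),\varphi(t,\cdot))$, for a function $\varphi$ defined near $(t_0,x_0)$. We call $\varphi$ a \emph{local solution}. The functions $\varphi$, $D\varphi$, $D^2\varphi$ are continuous in $(t,x)$ and in $\xi$, and $\varphi$ is a classical solution when $\xi$ is smooth.

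A bounded upper semicontinuous function $u$ on $[0,T)\times\Ob$ is a \emph{subsolution} of \eqref{eq:pde} if the following holds. Whenever $\varphi$ is a local solution, $\psi=\psi(t)$ is $C^1$, and $u-\varphi-\psi$ has a local maximum at $(t,x)\in(0,T)\times\Ob$, one has at that point
$$\psi'\le F(x,D\varphi,D^2\varphi),\qquad\mbox{or else}\qquad x\in\partial\Omega\ \mbox{ and }\ B(x,D\varphi)\le0.$$
Supersolutions are defined symmetrically, and a solution is both.

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}, and let $\xi$ be a rough path satisfying \eqref{eq:Q}.
\begin{itemize}
\item[(i)] If $u$ is a subsolution and $v$ a supersolution of \eqref{eq:pde}, then for all $t<T$,
$$\max_{\Ob}\,(u-v)(t,\cdot)\le\max_{\Ob}\,(u-v)(0,\cdot).$$
\item[(ii)] For each $u_0\in C(\Ob)$ there is a unique solution $u$ with $u(0,\cdot)=u_0$. If $\xi^n$ are smooth paths converging to $\xi$, the usual viscosity solutions driven by $\xi^n$ and starting from $u_0$ converge to $u$, locally uniformly on $[0,T)\times\Ob$.
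\end{itemize}
\end{theorem}

The method also applies to the level set equation, which is singular at $Du=0$:
\begin{equation}\label{eq:mcf}
\left\{\begin{array}{ll}
du=\kappa\Big(\Delta u-\dfrac{D^2u\,Du\cdot Du}{|Du|^2}\Big)dt+H_i(x,Du)\,d\xi^i&\mbox{ on }(0,T)\times\Omega,\\[2mm]
\nu\cdot Du=\theta(x)|Du|&\mbox{ on }(0,T)\times\partial\Omega.
\end{array}\right.
\end{equation}

\begin{theorem}\label{thm:mcf}
Let $\kappa\ge0$, let $\theta$ be smooth with $|\theta|<1$, and let the $H_i$ be smooth for $p\ne0$ and positively homogeneous of degree one in $p$. Let $\xi$ satisfy \eqref{eq:Q} and let $u_0\in C(\Ob)$. Then for all smooth $\xi^n\to\xi$, the viscosity solutions of \eqref{eq:mcf} driven by $\xi^n$ and starting from $u_0$ converge locally uniformly on $[0,T)\times\Ob$. The limit does not depend on the sequence $(\xi^n)$.
\end{theorem}

\begin{proposition}\label{prop:paths}
{\rm(i)} Brownian motion in $\R^m$, with its Stratonovich iterated integrals, almost surely satisfies \eqref{eq:Q}.

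{\rm(ii)} There is a rough path, H\"older continuous of every order less than $1/2$ and with $Q([0,T])<\infty$, for which the convergence in Theorem \ref{thm:main} fails for some $\Omega$, $u_0$ and $H$, with $F=0$ and the Neumann condition.
\end{proposition}

Note that the null set in (i) does not depend on the equation, the domain or the initial condition.

The proof of Theorem \ref{thm:main} is by doubling of variables. The test function is the action, over a time $\eps$, of an auxiliary convex Hamiltonian $K(x,p)$ comparable to $\jp p^2$. Informally, it absorbs the noise if $K$ is transported by the characteristics, and it has the right sign at the boundary if $\nu\cdot D_pK=O(\eps)$ on $\{B=0\}$. Transport destroys the second property, so we keep repairing $K$. After $\xi$ has moved by $r$ the defect is of order $r$. It can be removed, without losing convexity, by changing $K$ by $O(r^2)$ in a layer of width $O(r)$ around $\{B=0\}$. We do this at all dyadic scales $r$ between $\eps$ and $1$. Each scale costs $CQ(I)$, so we lose a factor $\eps^{-CQ(I)}$ in total, which is affordable on short intervals.

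Distance and action functions were used as test functions for pathwise equations in \cite{FGLS17,GGLS20}, where they are built from $H$ itself. Test functions adapted to nonlinear boundary conditions go back to \cite{Ba99,IS04}. The new step is the repair procedure, Proposition \ref{prop:repair} below.

\subsection{Flows and local solutions}

Let $V_1,\dots,V_m$ be vector fields on $\R^N\times\R^N$ with $x$-components in $S^0$ and $p$-components in $S^1$. Let $\Psi_{s,t}$ send the position at time $t$ of a solution of $dZ=V_i(Z)\,d\xi^i$ to its position at time $s$, so that $\Psi_{s',t}=\Psi_{s',s}\circ\Psi_{s,t}$. If $s\le t$ and $\rho=[\xi]_{[s,t]}$ is small, then
\begin{equation}\label{eq:flow}
\begin{gathered}
|a\circ\Psi_{s,t}|_{\ell,k}\le C|a|_{\ell,k},\qquad |a\circ\Psi_{s,t}-a|_{\ell,k}\le C\rho\,|a|_{\ell,k+1},\\
|a\circ\Psi_{s,t}-a+\xi^i_{s,t}V_ia|_{\ell,k}\le C\rho^2|a|_{\ell,k+2},
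\end{gathered}
\end{equation}
where $C$ depends on $\ell$, $k$, the fields and the rough path norm of $\xi$.

Indeed, for smooth fields which are bounded with all their derivatives, the flow and its derivatives agree with their second order Euler expansion up to $O(|t-s|^{3\alpha})$, and they depend continuously on $\xi$ \cite[Chapters 10 and 11]{FV10}. As $|t-s|^{3\alpha}\le\rho^2$, this gives $\Psi_{s,t}=\mathrm{id}-\xi^i_{s,t}V_i+O(\rho^2)$ in $C^k$. We apply this on each shell $\jp p\sim R$ in the variables $(x,p/R)$, where the bounds on the $V_i$ are uniform in $R\ge1$. The estimates \eqref{eq:flow} are local: at a given point they only involve $a$ within distance $C\rho$ in these variables.

From now on $V_i=(-D_pH_i,D_xH_i)$, and $\Psi$ is the corresponding flow. It is symplectic.

Let $\varphi(t,x;a)$ be a family of local solutions depending smoothly on a parameter $a$. Then $D_a\varphi$ is constant along the characteristics of $\varphi(\cdot,\cdot\,;a)$. For smooth $\xi$ this follows by differentiating the equation, and in general by approximation. We will use two consequences.

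\begin{itemize}
\item[(L1)] If $\varphi(t_0,x_0;\cdot)$ has a nondegenerate local minimum at $a_0$, then the minimum of $\varphi(t,x;a)$ over $a$ near $a_0$ is a local solution near $(t_0,x_0)$. Indeed, the minimizer is constant along characteristics.
\item[(L2)] Let $\tilde\varphi$ be another local solution. If $\varphi-\tilde\varphi$ has zero gradient and positive definite Hessian in $(x,a)$ at $(t_0,x_0,a_0)$, then it has a local minimum there in $(t,x,a)$. Indeed, for $t$ near $t_0$ it is convex on a fixed neighborhood of $(x_0,a_0)$, and the common characteristic provides a critical point with the same value. The parameter $a$ may be absent here.
\end{itemize}

The same facts hold for the doubled equation
\begin{equation}\label{eq:double}
d\Phi=\big(H_i(x,D_x\Phi)-H_i(y,-D_y\Phi)\big)\,d\xi^i.
\end{equation}
Along its characteristics, $(x,D_x\Phi)$ and $(y,-D_y\Phi)$ both follow \eqref{eq:char}, and the increment of $\Phi$ is the difference of the two increments of $z$.

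\subsection{The test function}

Let $d$ be a smooth function, constant outside a compact set, such that $\{|d|<5d_0\}$ is a tubular neighborhood of $\partial\Omega$ in which $d$ is the signed distance, negative in $\Omega$. In this strip we set $\nu=Dd$, $B=\nu\cdot D_pG$ and $\Gamma=\{B=0\}$. Since $\nu\cdot D_pB$ lies between two positive constants, there is a unique $\sigma(x,p)$ such that
$$\pi(x,p):=\big(x,\,p-\sigma(x,p)\nu(x)\big)\in\Gamma,$$
and off $\Gamma$ the ratio $\sigma/B$ lies between two positive constants.

Adding a constant to $G$, we assume $G\ge c\jp p^2$. Let $K_*=e^{-\mu d}G$. In the strip, $\nu\cdot D_pK_*=e^{-\mu d}B$, and
$$D_xB\cdot D_pK_*-D_pB\cdot D_xK_*=e^{-\mu d}\big(\mu\,G\,\nu\cdot D_pB+O(\jp p^2)\big),$$
where the last term does not depend on $\mu$. We fix $\mu$ large. Then every $K$ with $|K-K_*|_{2,2}$ small enough satisfies
\begin{equation}\label{eq:K}
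\begin{gathered}
c\jp p^2\le K\le C\jp p^2,\qquad D^2_pK\ge cI,\\
D_xB\cdot D_pK-D_pB\cdot D_xK\ge c\jp p^2\quad\mbox{in the strip.}
\end{gathered}
\end{equation}

Let $\delta_0>0$ be small. We call a pair $(K,\eps)\in S^2\times(0,\delta_0]$ \emph{admissible} if
\begin{equation}\label{eq:adm}
|K-K_*|_{2,2}\le\delta_0,\qquad |\nu\cdot D_pK|\le\delta_0\,\eps\jp p\quad\mbox{on }\Gamma\cap\{|d|\le d_0\}.
\end{equation}
For example, $(K_*,\eps)$ is admissible for all $\eps\le\delta_0$. The \emph{action} of $(K,\eps)$ is
$$\Phi(x,y)=\inf\Big\{\int_0^\eps L(\gamma,\dot\gamma)\,ds\ :\ \gamma(0)=y,\ \gamma(\eps)=x\Big\},$$
where $L$ is the Legendre transform of $K$ in $p$ and $\gamma$ takes values in $\R^N$. It is also the action of $\eps K$ over a unit time. Hence it increases when $\eps K$ decreases.

\begin{lemma}\label{lem:action}
There are $\delta_0,c,C>0$, depending only on $G$ and $\Omega$, such that the action of any admissible pair satisfies
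\begin{equation}\label{eq:size}
c\,\eps^{-1}|x-y|^2-C\eps\le\Phi(x,y)\le C\eps^{-1}|x-y|^2,
\end{equation}
and is smooth on $\{|x-y|<\delta_0\}$. On this set, with $p=D_x\Phi$, $q=-D_y\Phi$ and $R=\jp q$, the following holds.
\begin{itemize}
\item[(a)] One has \eqref{eq:close}, $\eps R^2\le C(\eps+\eps^{-1}|x-y|^2)$, and
$$D^2\Phi\,(a,b)\cdot(a,b)\le C\eps^{-1}|a-b|^2+C\eps R^2|b|^2.$$
\item[(b)] If $x,y\in\Ob$, then $B(x,p)>0$ when $x\in\partial\Omega$, and $B(y,q)<0$ when $y\in\partial\Omega$.
\item[(c)] If $(K\circ\Psi_{s,t},\eps)$ is admissible for $t$ in an open interval, its action $\Phi(t,x,y)$ is a local solution of \eqref{eq:double} near each point.
\end{itemize}
\end{lemma}

\begin{proof}
The constants below do not depend on $\delta_0$. By \eqref{eq:K}, $c|v|^2-C\le L(x,v)\le C|v|^2$, which gives \eqref{eq:size}. By Tonelli's theorem minimizers exist, and they solve
$$\dot\gamma=D_pK(\gamma,\zeta),\qquad\dot\zeta=-D_xK(\gamma,\zeta).$$
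Put $q=\zeta(0)$, $p=\zeta(\eps)$ and $R=\jp q$. Since $K$ is conserved, $\jp\zeta$ stays comparable to $R$, and \eqref{eq:close} follows. Moreover $|\dot\gamma|^2\ge cR^2-C$. Together with \eqref{eq:size} this gives the bound on $\eps R^2$. In particular $\eps R\le C_0\delta_0$ when $|x-y|<\delta_0$.

Consider any trajectory with $\eps R\le 2C_0\delta_0$, and a solution $(\hat\gamma,\hat\zeta)$ of the linearized system starting from $(b,e)$. Since $|D_p^2K|\le C$, $|D_xD_pK|\le CR$ and $|D_x^2K|\le CR^2$, Gronwall's lemma gives $R|\hat\gamma|+|\hat\zeta|\le C(R|b|+|e|)$, and then
\begin{equation}\label{eq:lin}
\hat\gamma(\eps)-b=\Big(\int_0^\eps D^2_pK\,ds\Big)e+O\big(\eps^2R|e|+\eps R|b|\big).
\end{equation}
Take $b=0$. For $\delta_0$ small, we see that the Jacobian of $q\mapsto\gamma(\eps)$ has symmetric part at least $c\eps I$ on the ball $\{\eps\jp q\le2C_0\delta_0\}$. So this map is an injective local diffeomorphism on that ball. The minimizer is therefore unique and depends smoothly on $(x,y)$. Thus $\Phi$ is smooth, with $D_x\Phi=p$ and $D_y\Phi=-q$.

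If $\hat\gamma(\eps)=a$, then \eqref{eq:lin} gives $|e|\le C(\eps^{-1}|a-b|+R|b|)$. Hence
\begin{align*}
D^2\Phi\,(a,b)\cdot(a,b)=\big[\hat\zeta\cdot\hat\gamma\big]_0^\eps&=\int_0^\eps\big(D^2_pK\hat\zeta\cdot\hat\zeta-D^2_xK\hat\gamma\cdot\hat\gamma\big)ds\\
&\le C\eps\big(\eps^{-2}|a-b|^2+R^2|b|^2\big),
\end{align*}
which proves (a).

For (b), let $x\in\partial\Omega$ and suppose that $B(x,p)\le0$. The minimizer has length at most $C\eps R\le d_0$, so it stays in $\{|d|\le d_0\}$. By the last inequality in \eqref{eq:K}, along it
$$B(\gamma(s),\zeta(s))\le-c(\eps-s)R^2.$$
The same bound, with another $c$, holds for $\sigma$. Using $D_p^2K\ge cI$ and \eqref{eq:adm}, we get
$$\frac{\mathrm d}{\mathrm ds}\,d(\gamma(s))=\nu\cdot D_pK\le(\nu\cdot D_pK)\circ\pi+c\sigma\le C\delta_0\eps R-c(\eps-s)R^2.$$
For $\delta_0$ small this integrates to $d(x)<d(y)$, which is absurd since $d(x)=0\ge d(y)$. If $y\in\partial\Omega$ and $B(y,q)\ge0$, then $B\ge csR^2$ along the minimizer, and we find in the same way $d(x)>d(y)=0$.

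For (c), fix $t_0$ and let $t$ be close to it. The symplectic map $\Psi_{t,t_0}$ sends trajectories of $K\circ\Psi_{s,t_0}$ to trajectories of $K\circ\Psi_{s,t}$ with the same energy. By the injectivity above, it sends minimizers to minimizers. Let $S(x,p)$ be the increment of $z$ in \eqref{eq:char} from time $t_0$ to time $t$. The pullback of $p\cdot dx$ by $\Psi_{t,t_0}$ is $p\cdot dx+dS$. So the action $\int(\zeta\cdot d\gamma-K\,ds)$ changes by $S(x,p)-S(y,q)$, as required.
\end{proof}

\subsection{Repairing the test function}

This is the only place where \eqref{eq:Q} is used.

\begin{proposition}\label{prop:repair}
Assume \eqref{eq:Q}. There is $\tau_0>0$ with the following property. For every closed interval $I\subset[0,T]$ with $|I|\le\tau_0$ and every $\bar\eps>0$, there are a partition $t_0<\dots<t_J$ of $I$ and pairs $(K_j,\eps_j)$, $0\le j<J$, with $\eps_j\le\bar\eps$, such that
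\begin{itemize}
\item[(a)] $(K_j\circ\Psi_{t_j,t},\eps_j)$ is admissible for $t\in[t_j,t_{j+1}]$, and also for $t$ slightly larger than $t_{j+1}$ if $t_{j+1}<T$;
\item[(b)] $\eps_jK_j\le\eps_{j-1}K_{j-1}\circ\Psi_{t_{j-1},t_j}$ for $0<j<J$.
\end{itemize}
\end{proposition}

\begin{proof}
To simplify notation let $I$ start at $0$. We will choose $A$ large, then $r$ such that $Ar$ is small, and finally $\tau_0$, small enough in particular that $[\xi]_I\le r$. The constants $C$ do not depend on these choices or on the integer $n$ below.

\smallskip
\emph{Step 1: a family with no defect on $\Gamma$.} Let $w=B/\jp p$. Fix $w_0>0$ such that $|\sigma|\le\jp p/2$ when $|w|<2w_0$. In that region $\sigma$ satisfies the bounds of $S^1$, by implicit differentiation. Let $\mathcal U=\{|d|<4d_0,\ |w|<w_0\}$. Using a cutoff, we find vector fields $\bar V_i$ to which \eqref{eq:flow} applies and such that $\bar V_i=D\pi\,V_i$ on $\mathcal U$. Let $\bar\Psi$ be their flow, and set
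$$f_t=K_*\circ\bar\Psi_{0,t},\qquad \bar K_t=K_*-K_*\circ\pi+f_t\circ\pi\quad\mbox{on }\mathcal U.$$
These functions satisfy the bounds of $S^2$ uniformly in $t\in I$, and $\bar K_0=K_*$. Since $\pi$ is constant when $p$ moves in the direction $\nu$,
\begin{equation}\label{eq:nodefect}
\nu\cdot D_p\bar K_t=\nu\cdot D_pK_*=0\quad\mbox{on }\Gamma.
\end{equation}

The family $\bar K$ is not transported by $\Psi$, but near $\Gamma$ it almost is. Let $s'\le s$, $\rho=[\xi]_{[s',s]}$ and $E_{s',s}=\bar K_s-\bar K_{s'}\circ\Psi_{s',s}$. We claim that on $\{|d|\le3d_0,\ |w|\le w_0/4\}$,
\begin{equation}\label{eq:E}
|E_{s',s}|_{2,2}\le C\rho,\qquad |E_{s',s}|\le C\rho\,(|w|+\rho)\jp p^2.
\end{equation}
Since $f_s=f_{s'}\circ\bar\Psi_{s',s}$, the estimates \eqref{eq:flow} for the two flows give the first bound. They also give
$$E_{s',s}=\xi^i_{s',s}\,g_i+O(\rho^2\jp p^2),\qquad g_i=V_i\bar K_{s'}-(\bar V_if_{s'})\circ\pi.$$
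By \eqref{eq:nodefect}, $K_*-K_*\circ\pi$ vanishes to second order on $\Gamma$. As $\pi$ is the identity on $\Gamma$, we have there $V_i\bar K_{s'}=V_i(f_{s'}\circ\pi)=\bar V_if_{s'}$, that is, $g_i=0$. Integrating along the segment from $\pi(x,p)$ to $(x,p)$ gives $|g_i|\le C|\sigma|\jp p\le C|w|\jp p^2$, and \eqref{eq:E} follows.

\smallskip
\emph{Step 2: gluing the scales.} Let $r_k=2^{-k}r$. For each $k\ge0$, cut $I$ into $\cN_I(r_k)$ intervals on which $[\xi]\le r_k$. Let $\Pi_k$ be the common refinement of the partitions with indices $0,\dots,k$. Then $\Pi_0$ is trivial, the $\Pi_k$ are nested, and their numbers of intervals satisfy
\begin{equation}\label{eq:count}
\sum_{k=1}^nr_k^2\,\#\Pi_k\le\frac43\sum_{k=0}^nr_k^2\,\cN_I(r_k)\le\frac43\,Q(I)\,n+o(n)\qquad\mbox{as }n\to\infty.
\end{equation}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-\frac32,\frac32)$, and put
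$$\chi_k=\chi\Big(\frac{w}{Ar_k}\Big)\,\chi\Big(\frac d{2d_0}\Big).$$
Fix $n$, and let $t_0<\dots<t_J$ be the points of $\Pi_n$. For $t\in[t_0,t_J)$ let $s_k=s_k(t)$ be the last point of $\Pi_k$ in $[0,t]$, and define
\begin{equation}\label{eq:glue}
K(t)=K_*\circ\Psi_{0,t}+\sum_{k=1}^n\big(\chi_k\,E_{s_{k-1},s_k}\big)\circ\Psi_{s_k,t}.
\end{equation}
Set $K_j=K(t_j)\in S^2$. The $s_k$ are constant on $[t_j,t_{j+1})$, so that $K(t)=K_j\circ\Psi_{t_j,t}$ on this interval.

We estimate the $k$-th term. Both $s_{k-1}$ and $s_k$ lie in one interval of $\Pi_{k-1}$, so \eqref{eq:E} applies with $\rho\le2r_k$. We measure derivatives with the weights of $|\cdot|_{2,2}$. The function $\chi_kE_{s_{k-1},s_k}$ is then bounded by $CAr_k^2$, its first derivatives by $Cr_k$, and its second derivatives by
$$Cr_k+\frac CA\,\mathbf 1_{\{Ar_k\le|w|\le2Ar_k\}}.$$
By \eqref{eq:flow}, $|w\circ\Psi_{s_k,t}-w|\le Cr_k\le Ar_k/2$. So the $k$-th term of \eqref{eq:glue} obeys the same bounds, with the set $\{Ar_k/2\le|w|\le3Ar_k\}$ in the indicator. A point belongs to at most three of these sets. Therefore
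$$|K(t)-K_*|_{2,2}\le C\Big(r+\frac1A\Big)\le\frac{\delta_0}2,$$
uniformly in $n$. This fixes $A$ and $r$.

Near a point of $\Gamma\cap\{|d|\le d_0\}$, all the functions $\chi_k\circ\Psi_{s_k,t}$ equal $1$. The sum \eqref{eq:glue} then telescopes to $\bar K_{s_n}\circ\Psi_{s_n,t}$. By \eqref{eq:nodefect} and \eqref{eq:flow},
$$|\nu\cdot D_pK(t)|\le C_1r_n\jp p\quad\mbox{on }\Gamma\cap\{|d|\le d_0\}.$$
Thus \eqref{eq:adm} holds with $\delta_0/2$ in place of $\delta_0$ whenever $\eps\ge2C_1r_n/\delta_0$. Since $t\mapsto K_j\circ\Psi_{t_j,t}$ is continuous for $|\cdot|_{2,2}$, property (a) holds as soon as $2C_1r_n/\delta_0\le\eps_j\le\delta_0$.

\smallskip
\emph{Step 3: the cost.} At time $t_j$, $0<j<J$, the $k$-th term of \eqref{eq:glue} jumps only if $t_j\in\Pi_k$, and then by at most $CAr_k^2\jp p^2$. By \eqref{eq:K},
$$K_j\le e^{\lambda_j}K_{j-1}\circ\Psi_{t_{j-1},t_j},\qquad\lambda_j=C_2A\sum_{1\le k\le n,\ t_j\in\Pi_k}r_k^2.$$
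Let $\eps_{J-1}=2C_1r_n/\delta_0$ and $\eps_{j-1}=e^{\lambda_j}\eps_j$, so that (b) holds. By \eqref{eq:count}, all the $\eps_j$ are at most
$$\eps_0\le\frac{2C_1r}{\delta_0}\,2^{-n}\exp\Big(\frac43\,C_2A\,Q(I)\,n+o(n)\Big).$$
By \eqref{eq:Q} we can choose $\tau_0$ so that $\frac43C_2A\,Q(I)<\log2$ whenever $|I|\le\tau_0$. Then $\eps_0\le\min(\bar\eps,\delta_0)$ for $n$ large.
\end{proof}

\subsection{Comparison and existence}

We need a pathwise form of the theorem on sums. We reduce it to the classical one by taking sup-convolutions along local solutions, an idea from \cite{LS98b} (see also \cite{GS24}).

\begin{lemma}\label{lem:sums}
Let $u$ be a subsolution, $v$ a supersolution, $\Phi$ a local solution of \eqref{eq:double} and $\psi\in C^1$. Suppose that $u(t,x)-v(t,y)-\Phi(t,x,y)-\psi(t)$ has a local maximum at $(t_0,x_0,y_0)\in(0,T)\times\Ob\times\Ob$. Let $p=D_x\Phi$, $q=-D_y\Phi$ and $P=D^2\Phi$ at this point. Assume that $B(x_0,p)>0$ if $x_0\in\partial\Omega$, and $B(y_0,q)<0$ if $y_0\in\partial\Omega$. Then for each $\eta>0$ there are symmetric matrices $X,Y$ with
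$$\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le P+4\eta I,\qquad\psi'(t_0)\le F(x_0,p,X)-F(y_0,q,Y).$$
\end{lemma}

\begin{proof}
Let $\Theta(a,b)$ be the quadratic form centered at $(x_0,y_0)$ with Hessian $P+\eta I$. Let $\varphi(t,x;a)$ and $\tilde\varphi(t,y;b)$ be the local solutions equal at time $t_0$ to $p\cdot x+\frac\lambda2|x-a|^2$ and $q\cdot y-\frac\lambda2|y-b|^2$. For $\lambda$ large, (L2) shows that $\varphi-\tilde\varphi+\Theta-\Phi$ has a local minimum at $t=t_0$, $x=a=x_0$, $y=b=y_0$. For a small $\rho>0$ let
$$\hat u(t,a)=\max_{x\in\Ob,\,|x-x_0|\le\rho}(u-\varphi),\qquad\hat v(t,b)=\min_{y\in\Ob,\,|y-y_0|\le\rho}(v-\tilde\varphi).$$
Then $\hat u(t,a)-\hat v(t,b)-\Theta(a,b)-\psi(t)$ has a local maximum at $(t_0,x_0,y_0)$.

As $\lambda$ is large, the maximum defining $\hat u(t_0,x_0)$ is attained only at $x_0$. Suppose that $(t,a)$ is close to $(t_0,x_0)$ and that $\hat u(t,a)>\hat u(t_0,x_0)-\delta$, with $\delta$ small. By semicontinuity, a maximizer $x$ for $\hat u(t,a)$ is then close to $x_0$. We claim that every $(\beta,\zeta,Z)$ in the parabolic superjet of $\hat u$ at such a point satisfies
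\begin{equation}\label{eq:jet}
\beta\le F\big(x,D_x\varphi(t,x;a),Z+2\eta I\big).
\end{equation}

Indeed, near $(t,a)$ we have $\hat u(t',a')\le\psi_1(t')+g(a')$, with equality at $(t,a)$, where $\psi_1\in C^1$, $\psi_1'(t)=\beta$, and $g$ is quadratic with Hessian $Z+\eta I$. The function $\varphi(t,x;\cdot)+g$ has a local minimum at $a$. It is nondegenerate, since we could have used $\eta/2$ instead of $\eta$. By (L1),
$$\varphi_1(t',x')=\min_{a'\mbox{\scriptsize\ near }a}\big(\varphi(t',x';a')+g(a')\big)$$
is a local solution, and $u-\varphi_1-\psi_1$ has a local maximum at $(t,x)$. There $D\varphi_1=D_x\varphi$ is close to $p$, so the boundary alternative in the definition is excluded. Choosing $a'=a+x'-x$ shows that $D^2\varphi_1(t,x)\le Z+2\eta I$, because the Hessian of $h\mapsto\varphi(t,x+h;a+h)$ vanishes for $t=t_0$. This proves \eqref{eq:jet}. A symmetric statement holds for $\hat v$.

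We now apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL92} to the functions $\max(\hat u,\hat u(t_0,x_0)-\delta)$ and $\min(\hat v,\hat v(t_0,y_0)+\delta)$. Its hypothesis, a local one-sided bound on the time components of jets whose other components are bounded, follows from \eqref{eq:jet}. It gives limiting jets $(\beta,0,Z)$ of $\hat u$ at $(t_0,x_0)$ and $(\tilde\beta,0,\tilde Z)$ of $\hat v$ at $(t_0,y_0)$, with $\beta-\tilde\beta=\psi'(t_0)$ and $\operatorname{diag}(Z,-\tilde Z)\le P+2\eta I$. We pass to the limit in \eqref{eq:jet} and take $X=Z+2\eta I$, $Y=\tilde Z-2\eta I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Adding a constant to $v$, we may assume $u\le v$ at time $0$. Let $\tau=\min(\tau_0,T)$. It is enough to show $u\le v$ on $[0,\tau)$, since the argument can be restarted at any time. If this fails, then for some $\delta>0$,
$$M^*=\sup_{[0,\tau)\times\Ob}\Big(u-v-\frac\delta{\tau-t}\Big)>0.$$
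Let $\eta\in(0,M^*)$ be small. Apply Proposition \ref{prop:repair} on $[0,\tau]$, with $\bar\eps$ small depending on $\eta$. Let $\Phi_j(t,\cdot,\cdot)$ be the action of $(K_j\circ\Psi_{t_j,t},\eps_j)$, and
\begin{equation}\label{eq:M}
M_j(t)=\max\big\{u(t,x)-v(t,y)-\Phi_j(t,x,y)\ :\ x,y\in\Ob,\ |x-y|\le\delta_0/2\big\}.
\end{equation}
This function is upper semicontinuous. By \eqref{eq:size} and Proposition \ref{prop:repair} (b),
\begin{equation}\label{eq:Mprop}
M_j(t)\ge\max_{\Ob}\,(u-v)(t,\cdot),\qquad M_j(t_j)\le M_{j-1}(t_j).
\end{equation}
By \eqref{eq:size} again, $|x-y|=O(\bar\eps^{1/2})$ at the maximum points in \eqref{eq:M}. So for $\bar\eps$ small, semicontinuity and compactness give $M_0(0)\le M^*-\eta$, and
\begin{equation}\label{eq:near}
u(t,x)-v(t,y)-\frac\delta{\tau-t}\le M^*+\eta\quad\mbox{at all these points.}
\end{equation}

We show by induction on $j$ that $M_j(t)-\delta/(\tau-t)\le M^*-\eta$ for $t\in[t_j,t_{j+1}]$, $t<\tau$. By \eqref{eq:Mprop}, this contradicts the definition of $M^*$.

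The inequality holds at $t_j$, by \eqref{eq:Mprop} and the previous step. Take $t'\in(t_{j+1},\tau)$ so close to $t_{j+1}$ that admissibility holds up to $t'$ (take $t'=\tau$ if $j=J-1$). Put
$$\psi(t)=\frac\delta{\tau-t}+\frac{\delta'}{t'-t}.$$
If the inequality fails somewhere, then for small $\delta'>0$ the maximum of $M_j-\psi$ on $[t_j,t')$ exceeds $M^*-\eta$ and is attained at some $t>t_j$. At a corresponding point $(x,y)$, \eqref{eq:near} gives $\Phi_j\le2\eta$. Hence $\eps_jR^2\le C(\eta+\bar\eps)$ by Lemma \ref{lem:action}. By parts (b) and (c) of that lemma we can apply Lemma \ref{lem:sums}, with its parameter equal to $\eps_j$. Part (a) and (A3) then give
$$\delta/\tau^2\le\psi'(t)\le\omega_C\big(C(\eta+\bar\eps)\big),$$
where $C$ depends only on $G$ and $\Omega$. This is false for $\eta$ and $\bar\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We use two kinds of barriers $\varphi_0$, each defined near a compact set $U\subset\Ob$. The first is a large multiple of $d$, with $U=\Ob$. The second is $\Phi(\cdot,x_0)$, where $\Phi$ is the action of $(K_*,\eps)$ and $x_0\in\Ob$, with $U=\Ob\cap\{|x-x_0|\le\delta_0/2\}$. Both satisfy $B(x,D\varphi_0)>0$ on $U\cap\partial\Omega$. Lower barriers are obtained in the same way from $-d$ and $-\Phi(x_0,\cdot)$.

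For a smooth path, the usual viscosity sub- and supersolutions are also sub- and supersolutions in our sense, so (i) applies to them. Perron's method \cite{CIL92}, with the barriers $\varphi_0+Ct$, then gives a continuous solution (see also \cite{Ba99}). Let $\xi^n\to\xi$ be smooth, and let $u^n$ be the corresponding solutions.

Let $\varphi^n$ be the local solution driven by $\xi^n$ and equal to $\varphi_0$ at time $s$. As $t\downarrow s$ it tends to $\varphi_0$ in $C^2(U)$, uniformly in $n$ and $s$. So there are $h,C>0$, depending on $\varphi_0$ but not on $n$ or $s$, such that
\begin{equation}\label{eq:barrier}
\varphi^n+C(t-s)\ \mbox{ is a strict classical supersolution on }[s,s+h]\times U.
\end{equation}
With the first barrier, this shows that $\sup|u^n|$ increases by at most a constant on each interval of length $h$. Hence the upper and lower half-relaxed limits $\overline u$ and $\underline u$ of $(u^n)$ are bounded. With the second barrier and $s=0$, it shows that for $\eps$ small
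$$\overline u(0,x_0)\le\max_U\big(u_0-\Phi(\cdot,x_0)\big).$$
By \eqref{eq:size} the right side tends to $u_0(x_0)$ as $\eps\to0$. Arguing symmetrically for $\underline u$, we get $\overline u=\underline u=u_0$ at time $0$.

Finally, $\overline u$ is a subsolution. Suppose that $\overline u-\varphi-\psi$ has a local maximum at $(t_0,x_0)$. Add $(t-t_0)^2$ to $\psi$, and replace $\varphi$ by the local solution equal to $\varphi(t_0,\cdot)+\eta|\cdot-x_0|^2$ at time $t_0$. By (L2) the maximum becomes strict. The local solutions with the same datum driven by $\xi^n$ are classical test functions for $u^n$, and they converge locally uniformly together with two space derivatives. We write the viscosity inequality for $u^n$ at nearby maximum points, where the terms containing $\dot\xi^n$ cancel. Then we let $n\to\infty$ along a subsequence, and $\eta\to0$.

Likewise $\underline u$ is a supersolution. By (i), $\overline u\le\underline u$. So $u^n$ converges locally uniformly to a solution, which is unique by (i).
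\end{proof}

\subsection{Level sets}

\begin{proof}[Proof of Theorem \ref{thm:mcf}]
For smooth paths, \eqref{eq:mcf} satisfies the comparison principle for semicontinuous functions, has a continuous solution $u^n$, and is invariant under nondecreasing changes of unknown \cite{Ba99,IS04}. In particular $|u^n|\le\max|u_0|$.

We first modify the data for $|p|\le R_0$ so that (A1)--(A3) hold. For $H_i$ and $F$ we multiply by a cutoff in $p$ (and in $x$, away from $\Ob$). For the boundary condition, extend $\theta\nu$ to a smooth compactly supported field of norm less than $1$. The function $(|p|-\theta\nu\cdot p)^2$ is uniformly convex in $p$. We glue it to its mollification in $p$ across $R_0/2\le|p|\le R_0$, which preserves uniform convexity if $R_0$ is large, and call the result $G$. For $|p|>R_0$ and $x\in\partial\Omega$, the function $B$ has the sign of $\nu\cdot p-\theta|p|$. Actions and local solutions below refer to the modified data.

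Fix $\lambda^+>\lambda^-$. Let $E^+$ be the set of cluster points of sequences $(t_n,x_n)$ with $u^n(t_n,x_n)\ge\lambda^+$. Define $E^-$ in the same way with $u^n(t_n,x_n)\le\lambda^-$, and write $E^\pm_t$ for the time slices. We show that $E^+_t\cap E^-_t=\emptyset$ for $t<T$. As $\lambda^\pm$ are arbitrary, the half-relaxed limits of $u^n$ then agree, which gives convergence. Interlacing two sequences of paths shows that they have the same limit.

Let $u=3\cdot\mathbf 1_{E^+}$ and $v=3-3\cdot\mathbf 1_{E^-}$. These are the half-relaxed limits of the subsolutions $3\cdot\mathbf 1_{\{u^n\ge\lambda^+\}}$ and of the supersolutions $3\cdot\mathbf 1_{\{u^n>\lambda^-\}}$. As in the previous proof, they satisfy the sub- and supersolution inequalities at all points where $|D\varphi|>R_0$. The proof of Lemma \ref{lem:sums} only uses test functions with gradients close to $p$ or $q$. So the lemma applies to $u$ and $v$ when $|p|,|q|>R_0$.

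Next we show that the sets cannot jump. Fix $x_0\in\Ob$ and $\rho\in(0,\delta_0/2)$, and take the barrier $\varphi_0=\Phi(\cdot,x_0)$. By Lemma \ref{lem:action}, for $\eps$ small we have $\varphi_0>3$ where $|x-x_0|\ge\rho$, and $|D\varphi_0|>2R_0$ where $\varphi_0\ge1/2$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By \eqref{eq:barrier}, for $h$ small the function $\vartheta(\varphi^n+C(t-s))$, extended by $1$ outside $U$, is a classical supersolution of \eqref{eq:mcf} on $[s,s+h]\times\Ob$. We compare it with $\mathbf 1_{\{u^n\ge\lambda^+\}}$. If $u^n(s,x)<\lambda^+$ for $|x-x_0|\le\rho$, then $u^n<\lambda^+$ on $[s,s+h]\times\{\varphi_0<1/2\}$. Here $h$ does not depend on $n$ or $s$, and a symmetric statement holds for $\lambda^-$. It follows that $E_0^+\cap E_0^-=\emptyset$, and that
\begin{equation}\label{eq:left}
x\in E^\pm_t,\ 0<t<T\quad\Longrightarrow\quad\lim_{s\uparrow t}\operatorname{dist}(x,E^\pm_s)=0.
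\end{equation}

Apply Proposition \ref{prop:repair} on $[0,\tau]$, with $\tau\le\tau_0$ and $\tau<T$, and define $M_j$ by \eqref{eq:M}. For $\bar\eps$ small, $M_0(0)\le1$. If $1<M_j(t)<2$, the maximum points satisfy $x\in E^+_t$, $y\in E^-_t$ and $1<\Phi_j<2$. Then $\eps_jR^2$ lies between two positive constants, so $|p|,|q|>R_0$. Lemmas \ref{lem:action} and \ref{lem:sums} and (A3) show that if $M_j-\psi$ has a local maximum at such a time $t>t_j$, then $\psi'(t)\le C_3$. The constant $C_3$ does not depend on $\tau$, $j$ or $\bar\eps$, and we may assume $C_3\tau<1/2$.

Suppose that $M_j(t_j)\le1+C_3t_j$. Let $t'$ be the first time after $t_j$ at which $M_j\ge2$, or a time slightly larger than $t_{j+1}$ if that comes earlier. Testing with $\psi=C_3t+\delta'/(t'-t)$ and letting $\delta'\to0$ gives $M_j(t)\le1+C_3t$ on $[t_j,t')$. By \eqref{eq:left}, $M_j(t')\le\liminf_{t\uparrow t'}M_j(t)<2$, so $t'>t_{j+1}$. By induction and \eqref{eq:Mprop}, $u-v\le3/2$ on $[0,\tau]\times\Ob$. This means that $E^+_t\cap E^-_t=\emptyset$ for $t\le\tau$. We then restart at time $\tau$.
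\end{proof}

\subsection{The condition on the signal}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
(i) Fix $I$ and $r$. Starting from the left end of $I$, cut the Brownian path $W$ each time the quantity $[W]$, computed from the previous cut, reaches $r$. By the strong Markov property and scaling, the lengths of the pieces are $r^2S_1,r^2S_2,\dots$, where the $S_j$ are positive, independent and have a common law not depending on $r$. Hence
$$\mathbb P\big(\cN_I(r)>n\big)\le\mathbb P\big(S_1+\dots+S_n\le|I|r^{-2}\big)\le e^{|I|r^{-2}}\big(\mathbb E\,e^{-S_1}\big)^n.$$
For $n=\lceil C|I|r^{-2}\rceil$ with $C$ large, this is at most $e^{-|I|r^{-2}}$. We apply the Borel-Cantelli lemma along $r=2^{-k}$, for intervals with rational ends. Since $\cN_I(r)$ is monotone in $I$ and $r$, almost surely $Q(I)\le4C|I|$ for all $I$.

(ii) We use the reflected equation and the mechanism of \cite{Ga21}. Let $\Omega\subset\R^2$ agree with $\{x_1>0\}$ in $\{|x|<3\}$. Let $H_i=b_i(x)\cdot p$, with $b_1=(x_2,x_1)$ and $b_2=(-1,0)$ near $\Ob$, and let $u_0(x)=x_2$. For a smooth path, the solution is $u(t,x)=u_0(Z(t))$, where $Z$ starts from $x$ and solves $\dot Z(s)=b_i(Z(s))\dot\xi^i(t-s)$ with normal reflection \cite{Li85}.

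Let $a_k=2/\sqrt k$, $y_0=1$ and $y_k=y_{k-1}/\cosh a_k$, so that $y_k$ is of order $k^{-2}$. The path $\xi$ runs through cycles $k=1,2,\dots$ of durations $c/(k\log^2(k+1))$. They accumulate at a time $t_*<T$, after which $\xi$ is constant. In the three successive thirds of cycle $k$, following a fixed smooth monotone profile which is flat at its ends, $\xi^1$ decreases by $a_k$, then $\xi^2$ increases by $y_k\sinh a_k$, then $\xi^1$ increases by $a_k$.

The component $\xi^1$ is H\"older of every order less than $1/2$, and $\xi^2$ is Lipschitz. So $\xi$ has a canonical rough path lift, which is the limit of the smooth paths $\xi^n$ obtained by stopping after $n$ cycles. Cut each third of the cycles $k\le r^{-2}$ into $\lceil a_k/r\rceil$ pieces of equal duration, and add a grid of mesh $r^2$. This gives $O(r^{-2})$ intervals on which $[\xi]\le Cr$. Hence $Q([0,T])<\infty$.

Read backward, cycle $k$ moves $Z$ from $(0,y_k)$ to $(y_k\sinh a_k,\,y_{k-1})$, and then to $(0,y_{k-1})$. In the last third the velocity is normal to the boundary and points outward, so $Z$ does not move. A trajectory starting from the origin never moves. Therefore
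$$u^n\big(t_*,(0,y_n)\big)=1,\qquad u^n\big(t_*,(0,0)\big)=0.$$
Since $y_n\to0$, no subsequence of $u^n(t_*,\cdot)$ converges uniformly.
\end{proof}

\end{document}
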